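# The Bernstein problem for an arbitrary space of types

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

S. N. Bernstein [2] asked which laws of heredity bring a randomly mating population to equilibrium in one generation. For finitely many types the answer is known. In this paper the set of types may be countable or continuous.

Let $X$ be a measurable space of types, and let the symmetric Markov kernel $\kappa(\xi,\eta;\cdot)$ give the offspring distribution of parents $\xi,\eta$. The space $\mathcal M(X)$ of finite signed measures becomes a commutative algebra under
$$
(xy)(S)=\iint\kappa(\xi,\eta;S)\,x(d\xi)\,y(d\eta). \tag{1.1}
$$

To include models on $L^1$ (see [1]), we use a wider setting. An *L-space* is a real Banach lattice whose norm is additive on positive vectors. The *weight* $s$ is the linear form equal to the norm on positive vectors, and a *state* is a positive vector of weight 1. A linear or bilinear map is *stochastic* if it takes states to states. A *stochastic algebra* is an L-space $A\ne0$ with a commutative stochastic multiplication. The algebra and its evolution operator $Vx=x^2$, acting on states, are called *Bernstein* if $V\circ V=V$. In that case $E=\operatorname{Im}V$ is the set of *equilibria*.

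There are two basic constructions.

**(I)** Take an L-space $L$, a stochastic linear map $G:A\to L$ and a symmetric stochastic bilinear map $\Phi:L\times L\to A$ such that $G\Phi(p,q)=\frac12(p+q)$ for all states $p,q$. Put
$$
Vx=\Phi(Gx,Gx).
$$

**(II)** Take L-spaces $L_1,L_2$ of dimension at least 2, stochastic linear maps $G_i:A\to L_i$ and a stochastic bilinear map $\Phi:L_1\times L_2\to A$ such that $G_i\Phi(p_1,p_2)=p_i$ for all states $p_1,p_2$. Put
$$
Vx=\Phi(G_1x,G_2x).
$$

The Hardy–Weinberg law has form (I), with $Gx$ the distribution of genes. Bernstein's quadrille law, which replaces a $2\times2$ table by the product of its marginals, has form (II). In both constructions the offspring distribution depends only on conserved linear quantities. Lyubich calls this property *regularity*. It is expressed by the identity
$$
x^2y=s(x)\,xy, \tag{1.2}
$$
which we take as the definition (see [9], Section 2, and (2.9) below).

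For the algebra (1.1), write $x'_z=(Vx)(\{z\})$. As in [9], $V$ is *normal* if

1. no function $x\mapsto x'_z$ is identically zero (*nondegeneracy*);
2. no two of these functions are proportional (*external irreducibility*);
3. for $z\ne z'$ there is $y$ with $\delta_zy\ne\delta_{z'}y$ (*internal irreducibility*).

For finite $X$, Lyubich described the regular mappings [8]. In [9] he proved that a Bernstein mapping is regular if it is *ultranormal*, that is, normal on every invariant face of the simplex. Gutiérrez Fernández and Martínez [5] studied the nuclear case $A^2=A$. Gutiérrez Fernández [4] proved that normality suffices and completed the classification for finite $X$. Infinite-dimensional Bernstein algebras have been studied algebraically (see [10] and its references), but we know of no regularity theorem for the stochastic ones.

**Main Theorem.** *Let $A$ be any stochastic Bernstein algebra, and let $\mathcal S$ be the closed vector sublattice generated by $\operatorname{Im}V$. Then $\mathcal S$ is a regular subalgebra, and the restriction of $V$ to its states has form* (I) *or* (II).

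Thus every stationary population obeys one of the two laws from the first offspring generation on. No assumption of normality, finite dimension, separability or compactness is made.

For $A=\mathbb R^n$, the equality $\mathcal S=A$ is equivalent to conditions 1 and 2. So the Main Theorem contains the regularity theorems of [9] and [4], and in that case we claim only another proof.

One cannot replace $\mathcal S$ by $A$, even under nondegeneracy. For example, the mapping
$$
x_1'=x_2'=\tfrac12(x_1+x_2)^2+x_1x_3,\qquad x_3'=x_3^2+2x_2x_3
$$
is Bernstein but not regular.

For normal kernels we obtain the multiplication table.

**Theorem 1.1.** *Let the $\sigma$-algebra of $X$ be countably generated and contain the points. Every nondegenerate, externally irreducible Bernstein algebra* (1.1) *is regular. If it is normal, then one of the following holds.*

a) *There is a set $\Gamma\subset X$ with $\delta_i^2=\delta_i$ for $i\in\Gamma$. The types $z\notin\Gamma$ correspond one-to-one to certain two-element subsets $\{i,k\}\subset\Gamma$, and*
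$$
\delta_i\delta_k=\left(\tfrac12-c\theta\right)\delta_i+\left(\tfrac12-(1-c)\theta\right)\delta_k+\theta\delta_z,\qquad
\delta_zy=\bigl(c\delta_i+(1-c)\delta_k\bigr)y
$$
*for all $y$, where $0<c<1$ and $\theta>0$ depend on $z$. For the other pairs in $\Gamma$, $\delta_i\delta_k=\frac12(\delta_i+\delta_k)$.*

b) *As a set, $X=\Gamma_1\times\Gamma_2$, and $\delta_{(i,k)}\delta_{(j,l)}=\frac12(\delta_{(i,l)}+\delta_{(j,k)})$.*

These are Lyubich's extended Mendel and extended quadrille tables, with arbitrarily many genes. In particular, two parents can produce at most eight types.

Removing the restriction on dimension also gives a new statement about finitely many types.

**Theorem 1.2.** *For every $\varepsilon>0$ there is $\delta>0$, independent of $n$, with the following property. If a stochastic algebra on $\mathbb R^n$ satisfies $\|V(Vx)-Vx\|_1\le\delta$ for all states $x$, then*
$$
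\|x^2y-xy\|_1\le\varepsilon
$$
*for all $x,y$ in the convex hull of the offspring distributions $\delta_i\delta_k$.*

Our proof gives no explicit value of $\delta$.

The argument in [9] uses idempotent vertices of the simplex and induction on dimension. Neither is available for the quadrille law on $L^1([0,1]^2)$, which has no minimal invariant face. We extend Lyubich's positive projection from a vertex to an arbitrary equilibrium (Section 2) and replace minimal faces by Ekeland's variational principle. This shows that $A^2$ is regular and that equilibrium densities are products of two linear forms (Section 3). The factorization yields the classification of regular algebras (Section 4) and the passage from $A^2$ to $\mathcal S$ (Section 5).

## 2. Bernstein algebras

We use the following facts about L-spaces ([7], Sections 1.a, 1.b). By Kakutani's theorem we may write $A=L^1(\Omega,m)$, where $m$ is a direct sum of finite measures. Closed sublattices are again L-spaces. A *band* is a closed subspace which contains, with $y$, all $x$ such that $|x|\le|y|$. It consists of the functions vanishing outside some measurable set, so it has a complementary band and a positive projection.

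Write $[F]$ for the band generated by $F$. The band projections of a vector $x$ span a dense subspace of $[x]$. If $F$ is a convex cone of positive vectors, each positive $x\in[F]$ is the norm limit of the increasing net $x\wedge f$, $f\in F$.

In a stochastic algebra, $|xy|\le|x||y|$, $\|xy\|\le\|x\|\|y\|$ and $s(xy)=s(x)s(y)$. It follows that *a convex cone of positive vectors closed under multiplication generates a band which is a subalgebra*.

From now on $A$ is Bernstein. Then $[e]$ is a subalgebra for each $e\in E$, and every nonzero band which is a subalgebra meets $E$. The identity
$$
(x^2)^2=s(x)^2x^2 \tag{2.1}
$$
holds for positive $x$ and, being polynomial, for all $x$.

We recall its standard consequences, valid in any dimension ([6]; [8], Section 3.4; [10], Section 1). Fix $e\in E$. Then $A=\mathbb Re\oplus U\oplus W$, where $U\oplus W=\ker s$, $2eu=u$ on $U$, and $ew=0$ on $W$. The maps
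$$
\pi x=2ex-2s(x)e,\qquad Gx=\pi x+s(x)e
$$
project $A$ onto $U$ and onto $H=\mathbb Re\oplus U$, respectively. Products of subspaces denote linear spans. We have
$$
U^2\subset W,\quad UW+W^2\subset U,\quad UW^2=0,\quad uu^2=u(uw)=(uw)^2=(u^2)^2=0 \tag{2.2}
$$
for $u\in U$, $w\in W$. Polarization gives, for $u,v,v_i\in U$ and $w,w'\in W$,
$$
v_1(v_2v_3)+v_2(v_3v_1)+v_3(v_1v_2)=0, \tag{2.3}
$$
$$
(v_1v_2)(v_3v_4)+(v_1v_3)(v_2v_4)+(v_1v_4)(v_2v_3)=0, \tag{2.4}
$$
$$
u(vw)=-v(uw),\qquad (uw)(vw)=(uw)(uw')=0. \tag{2.5}
$$
Every $f\in E$ equals $e+\sigma+\sigma^2$ with $\sigma=\pi f$, and $A^2=\operatorname{Lin}E=H\oplus U^2$.

The *Lyubich ideal* $U_*=\{u\in U:uU=0\}$ contains $W^2$, and it annihilates $U^2$ by (2.3). Consequently
$$
U_*=\{u\in\ker s:\ 2fu=u\text{ for all }f\in E\}, \tag{2.6}
$$
so it does not depend on $e$.

As in [9], put $R(x,y)=2xy-s(x)y-s(y)x$. Then (1.2) is equivalent to
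$$
R(x,y)z=0. \tag{2.7}
$$
If $x$ and $y$ have components $u,w$ and $u',w'$ in $U,W$, then
$$
\pi R(x,y)=2(uw'+u'w+ww'). \tag{2.8}
$$

**Lemma 2.1.** *A subalgebra containing $e$ is regular if and only if $\pi R$ vanishes on it. In that case its elements satisfy*
$$
xy=(Gx)(Gy),\qquad G(xy)=\tfrac12\bigl(s(y)Gx+s(x)Gy\bigr). \tag{2.9}
$$

**Proof.** The subalgebra contains the components of its elements. If $\pi R$ vanishes on it, then by (2.8) it is annihilated by its intersection with $W$. That intersection contains all $R(x,y)$, so (2.7) holds. The other assertions follow from $\pi R=GR=2eR$ and $Gx-x=R(e,x)$. $\square$

Consider the $U$-valued multilinear maps $\tau_3=v_1(v_2v_3)$ and $\tau_4=(v_1v_2)(v_3v_4)$ on $U$.

**Lemma 2.2.** *Fixing all arguments but one in $\tau_3$ or $\tau_4$ gives a nilpotent operator $N$ on $U$.*

**Proof.** For $\tau_4$ we have $NU\subset U_*$ and $NU_*=0$.

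Let $Na=aw$ with $w\in U^2$. By (2.5), $b(N^2a)=-(aw)(bw)=0$ for $b\in U$. Hence $N^2a\in U_*$ and $N^3=0$.

Let $Na=u(va)$. For $w\in W$, (2.5) and (2.3) give
$$
v(u(v(uw)))=-v(u(u(vw)))=\tfrac12v((vw)u^2)=-\tfrac12(vw)(vu^2)=0.
$$
Taking $w=va$, we get $N^3=0$. $\square$

Let $Z$ be the band $\{x:e|x|\in[e]\}$, let $Q$ be the projection onto its complement, and put
$$
Bx=Q\pi x=2Q(ex).
$$
This adapts the operator (4.6) of [9] to an equilibrium which need not be a vertex.

**Lemma 2.3.** *The operator $B$ is a positive projection, $B\pi=B$, and $Y=\operatorname{Im}B$ is a closed sublattice. For a band $J$ of $Y$, put*
$$
A_J=\{x\in A:B|x|\in J\},\qquad U_J=\{u\in U:Bu\in J\}.
$$
*Then $A_J$ is a band of $A$, and $U_J$ is spanned by its vectors $v$ for which $e+v$ is a state in $A_J$. Moreover, $U_{\{0\}}\subset[e]$.*

**Proof.** Positivity and $B\pi=B$ are clear. Since $\pi Z\subset[e]\subset Z$, we have $B=BQ$, and so $B^2=B\pi=B$.

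Suppose $x\ge0$ and $Bx=0$. Then $e(ex)\in[e]$, and the relation $2e(ex)=ex+s(x)e$ gives $x\in Z$. Now the usual argument for strictly positive projections applies. For $y\in Y$, the vector $B|y|-|y|$ is positive, is disjoint from $Z$ and is killed by $B$. Hence it is zero, and $Y$ is a sublattice.

Clearly $A_J$ is a band containing $e$. For $u\in U$ we have $Qu=Bu$, so $B|u|=B|Qu|=|Bu|$. Thus $U_J=U\cap A_J=\pi A_J$. This space is spanned by the vectors $v=\frac12\pi x$ with $x$ a state in $A_J$, and $e+v=ex$ is a state. Finally, $Bu=0$ implies $u\in Z$, whence $u=2eu\in[e]$. $\square$

**Lemma 2.4.** *Let $J$ be a band of $Y$. If a bounded nilpotent operator $N$ on $U$ preserves $U_{J'}$ for every band $J'\supset J$, then $NU\subset U_J$.*

**Proof.** Let $P$ project $Y$ onto the band $Y'$ complementary to $J$. The map $PB:U\to Y'$ has kernel $U_J$ and right inverse $\pi$. Hence $N$ induces a bounded nilpotent operator $N'=PBN\pi$ on $Y'$. It preserves all bands, so it commutes with band projections. Its kernel therefore contains $[y]$ whenever it contains $y$.

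Suppose $N'^2y=0$, and let $P_1$ project onto $[N'y]$. Then $N'y=P_1N'y=N'P_1y=0$. Thus $\ker N'^2=\ker N'$, and nilpotency gives $N'=0$. $\square$

## 3. The nuclear subalgebra

Let $\mathcal N$ be the closure of $A^2$, and let $\mathcal N_+$ be its set of positive vectors. In general $\mathcal N$ is not a sublattice.

**Theorem 3.1.** *The algebra $\mathcal N$ is regular.*

We first prove this modulo the band of an equilibrium.

**Lemma 3.2.** *For every $e\in E$ we have $UU^2+U^2U^2\subset[e]$.*

**Proof.** Let $\tau$ be $\tau_3$ or $\tau_4$. We prove the following by induction on $k$: *for every band $J$ of $Y$, the value of $\tau$ lies in $U_J$ if at most $k$ arguments lie outside $U_J$.*

Let $k=0$. By Lemma 2.3 we may assume that $x_i=e+v_i\ge0$. Let $P$ project $Y$ onto the complement of $J$. Since
$$
\pi\bigl(x_1(x_2x_3)\bigr)=\tfrac12v_1+\tfrac14(v_2+v_3)+v_1(v_2v_3),
$$
we have $PB(v_1(v_2v_3))=PB(x_1(x_2x_3))\ge0$. So the three terms of (2.3) have positive images under $PB$, and these images add up to zero. Each of them vanishes, which settles $\tau_3$.

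It follows that $\pi((x_1x_2)(x_3x_4))$ differs from $(v_1v_2)(v_3v_4)$ by an element of $U_J$. The same argument with (2.4) settles $\tau_4$.

Now let $k+1$ arguments lie outside $U_J$. Let one of these vary and fix all the other arguments. By the induction hypothesis, the resulting operator preserves $U_{J'}$ for every $J'\supset J$. By Lemmas 2.2 and 2.4, its range lies in $U_J$. This completes the induction.

It remains to take $k=4$ and $J=\{0\}$. $\square$

**Proof of Theorem 3.1.** Let $\mathcal I$ be the span of all $R(x,y)$ with $x,y\in A^2$. It does not depend on $e$. By (2.8) and Lemma 3.2, applied at any $f\in E$,
$$
f\mathcal I\subset[f]. \tag{3.1}
$$

Fix $e$ and suppose that $0\ne t\in UU^2+U^2U^2$. Then $t\in\mathcal I\cap U$. For $f=e+\sigma+\sigma^2\in E$, put
$$
t_f=t+2\sigma t=t+R(\sigma,t)\in\mathcal I .
$$
By (2.3) and (2.4),
$$
2ft_f=t_f+2\sigma^2t+4\sigma(\sigma t)+4\sigma^2(\sigma t)=t_f .
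$$
Thus $t_f\in[f]\cap\ker s$ by (3.1). Also $\pi t_f=t$, and $\|t_f\|\le9\|t\|$ because $\|\sigma\|\le4$.

Choose a bounded linear form $\ell$ with $\ell(t)=1$, and let $\varepsilon>0$. The function $\ell\pi$ is bounded and continuous on the complete metric space $E$. Ekeland's principle [3] therefore provides $f\in E$ such that
$$
\ell\pi(g-f)\le\varepsilon\|g-f\|\qquad(g\in E).
$$
Suppose that $s(y)=0$ and $|y|$ is bounded by a multiple of $f$. Then $(f+\alpha y)^2\in E$ for small $\alpha$ of either sign. Letting $\alpha\to0$ gives
$$
|\ell\pi(2fy)|\le\varepsilon\|2fy\|.
$$
Such $y$ are dense in $[f]\cap\ker s$, so the inequality holds for $y=t_f$. It gives $1\le9\varepsilon\|t\|$, which is false for small $\varepsilon$.

Hence $UU^2+U^2U^2=0$. The theorem follows from (2.8), Lemma 2.1 and continuity. $\square$

**Proof of Theorem 1.2.** For states, $x^2y-xy=\frac12R(x,x)y$, and $R(x,y)z$ is trilinear. If the theorem fails for some $\varepsilon$, there are therefore stochastic algebras $A_j$ with
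$$
\sup_x\|V_j(V_jx)-V_jx\|\to0,\qquad \|R(a_j,b_j)c_j\|>2\varepsilon,
$$
where each of $a_j,b_j,c_j$ is a product of two states.

Take the Banach ultraproduct $A$ of the $A_j$: the space of bounded sequences modulo those whose norms tend to zero along a fixed free ultrafilter. With termwise operations it is a stochastic algebra. Each of its states is represented by a sequence of states, so it is Bernstein. The three sequences define $a,b,c\in A^2$ with $R(a,b)c\ne0$, contrary to Theorem 3.1. $\square$

We may now use (2.9) on $\mathcal N$. Consider the convex cone $C=G(\mathcal N_+)\subset H$. For $p,q\in C$ we have $pq\ge0$ and $\|p\|\le3s(p)$. Since $G(p^2)=s(p)p$ on $H$,
$$
C=\{0\}\cup\{p\in H:s(p)>0,\ p^2\ge0\}. \tag{3.2}
$$
Together with the norm bound, this shows that $C$ is closed. Also $H=C-C$, because $e\in C$ and $u=2eu^+-2eu^-$ for $u\in U$.

Call $p,q\in C$ *separated* if $p^2\wedge q^2=0$. Call $r\in C$ a *part* of $p$ if $p-r\in C$. In that case $r^2\le p^2$, so parts of separated vectors are separated.

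**Lemma 3.3.** a) *Two vectors of $C$ which are not separated have a nonzero common part.*

b) *Any $p,q\in C$ have a common part $r$ such that $p-r$ and $q-r$ are separated.*

**Proof.** a) Let $x=p^2\wedge q^2\ne0$. Both $x^2$ and $s(p)^2p^2-x^2$ belong to $\mathcal N_+$. So $G(x^2)\ne0$ is a part of $s(p)^3p$, and likewise of $s(q)^3q$. Take a small multiple of it.

b) Subtract common parts $r_1,r_2,\dots$ in succession, each time choosing one whose weight is at least half the supremum then available. Since $\sum s(r_n)\le s(p)$, the series converges to a common part $r$. A common part of $p-r$ and $q-r$ has weight at most $2s(r_n)$ for every $n$, so it is zero. Apply a). $\square$

In the next lemma, pointwise values of products are defined by choosing representatives for the products of basis vectors and extending bilinearly.

**Lemma 3.4.** *Let $H'\subset H$ be a finite-dimensional subspace. For almost every $\omega\in\Omega$ there are real linear forms $\lambda,\mu$ on $H'$ such that*
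$$
h^2(\omega)=\lambda(h)\mu(h)\qquad(h\in H'). \tag{3.3}
$$
*If $H'$ is spanned by $p_1,\dots,p_n\in C$, both forms can be chosen nonnegative at all $p_i$.*

**Proof.** If $E$ is a single point, then $H=\mathbb Re$ and the claim is trivial. Otherwise apply Lemma 3.3 to the images under $G$ of two distinct equilibria. These images are distinct by (2.9) and have equal weights, so both remainders are nonzero. Their normalized squares are disjoint equilibria $f_1,f_2$.

Let $h_1,\dots,h_d$ be a basis of $H'$. Let $f$ be $f_1$ or $f_2$, and use the notation of Section 2 with $f$ in place of $e$. For a band $J$ of $Y$, the cone $\mathcal N_+\cap A_J$ is closed under multiplication, because $BR=Q\pi R$ vanishes on $\mathcal N$. So it generates a band $I_J\subset A_J$ which is a subalgebra. By Lemma 2.3, $I_J$ contains $f$ and $U_J$. Hence
$$
h\in\mathcal N,\quad Bh\in J\quad\Longrightarrow\quad h^2=(s(h)f+\pi h)^2\in I_J. \tag{3.4}
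$$

Approximate the $Bh_i$ by step functions $y_i=\sum_k\alpha_{ik}c_k$, where the $c_k$ are finitely many disjoint positive vectors of $Y$. The vectors $\tilde h_i=h_i+\pi(y_i-Bh_i)\in\mathcal N$ approximate the $h_i$, and $B\tilde h_i=y_i$.

Let $J_k$ be the band of $Y$ generated by the $c_l$ with $l\ne k$. By (3.4), at almost every $\omega$ outside the support of $I_{J_k}$, the quadratic form
$$
\xi\longmapsto\Bigl(\sum_i\xi_i\tilde h_i\Bigr)^2(\omega)
$$
vanishes on the subspace $\sum_i\xi_i\alpha_{ik}=0$. It is therefore a product of two linear forms. So the form factors almost everywhere outside the support of $D_f=\bigcap_kI_{J_k}$.

The band $D_f$ is a subalgebra. If $g\in D_f\cap E$, then $Bg\in\bigcap J_k=\{0\}$. Hence $\pi g\in[f]$, and $g=f+\pi g+(\pi g)^2\in[f]$. Thus $D_{f_1}\cap D_{f_2}$ contains no equilibrium and must be zero.

Consequently, at almost every $\omega$, at least one of the two approximating forms factors. Take a sequence of approximations with summable errors, so that the forms converge almost everywhere. The products of two linear forms make up a closed set of quadratic forms, and (3.3) follows.

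For the last assertion we may assume $\lambda\mu\ne0$. We have $\lambda(p_i)\mu(p_k)+\lambda(p_k)\mu(p_i)\ge0$ for all $i,k$. If $\lambda(p_i)>0>\lambda(p_j)$, these inequalities give first $\mu(p_i)=\mu(p_j)=0$ and then $\mu(p_k)=0$ for all $k$, a contradiction. So neither form changes sign on the $p_i$. Their signs agree because $(\sum p_i)^2\ge0$. $\square$

**Corollary 3.5.** *We have $\pi R(x,y)\in U_*$ for all $x,y\in A$. Moreover, $U_*$ is disjoint from $U^2$ in the lattice $A$.*

**Proof.** By (3.3), for any finite family $h_i\in H$ the matrix $((h_ih_j)(\omega))$ has rank at most 2 almost everywhere.

For the family $u,v,uw,vw$, with $u,v\in U$ and $w\in W$, its determinant is the fourth power of $(v(uw))(\omega)$, by (2.2) and (2.5). Thus $UW\subset U_*$, and (2.8) gives the first assertion.

For the family $e,u,v$, with $u\in U_*$ and $v\in U$, the determinant is $-\frac14u(\omega)^2\cdot(v^2)(\omega)$. This gives the second. $\square$

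## 4. Regular stochastic algebras

**Theorem 4.1.** *A stochastic algebra is regular if and only if its evolution operator has form* (I) *or* (II).

In the two constructions, $xy$ equals $\Phi(Gx,Gy)$ or $\frac12(\Phi(G_1x,G_2y)+\Phi(G_1y,G_2x))$. The maps $G$, respectively $G_1,G_2$, kill $R(x,y)$, so both constructions are regular.

For the converse, let $A$ be regular. Then it is Bernstein, (2.9) holds throughout $A$, and $G(A_+)=C$. Call $(a,b,c,d)\in C^4$ a *quadrille* if $a+d=b+c$ and each of $a,d$ is separated from each of $b,c$.

**Lemma 4.2.** *In a quadrille, $(a-b)^2=(a-c)^2=0$ and the four weights are equal.*

**Proof.** Use Lemma 3.4 with nonnegative factors. Where $a^2(\omega)>0$, we have $b^2(\omega)=c^2(\omega)=0$. Since $a+d=b+c$, neither factor vanishes at both $b$ and $c$. After interchanging the factors if necessary,
$$
\lambda(a)>0,\qquad\mu(a)>0,\qquad\lambda(c)=\mu(b)=0. \tag{4.1}
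$$
Then $(a-b)^2(\omega)=\lambda(c-d)\mu(a-b)\le0$. By symmetry the same inequality holds where $b^2(\omega)>0$. At the other points, $(a-b)^2=-2ab\le0$.

The weight of $(a-b)^2$ is $s(a-b)^2\ge0$. Hence $(a-b)^2=0$ and $s(a)=s(b)$. The same argument applies to $a-c$. $\square$

**Lemma 4.3.** *Let $p-q=p'-q'$, where $p,q,p',q'\in C$ and $p,q$ are separated. Then $s(p')\ge s(p)$, with equality only if $p',q'$ are separated. If there is no nonzero quadrille, then $p$ is a part of $p'$.*

**Proof.** By Lemma 3.3 it suffices to consider separated $p',q'$, and to show that $s(p')=s(p)$, with $p'=p$ when there is no nonzero quadrille.

Use Lemma 3.3 to reduce $p,p'$ to a separated pair $a,b$, and $q,q'$ to a separated pair $c,d$. Then $(a,b,c,d)$ is a quadrille and $p-p'=a-b$. Apply Lemma 4.2. $\square$

**Proof of Theorem 4.1.** We distinguish two cases.

**A) There is no nonzero quadrille.** Order $H$ by the cone $C$. Every $h\in H$ equals $p-q$ with $p,q$ separated, and by Lemma 4.3, $p$ is the least upper bound of $h$ and $0$. So $H$ is a vector lattice, and $\|h\|_C=s(p)+s(q)$ is a lattice norm which is additive on $C$.

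We have $\|h\|\le3\|h\|_C$, while $h=Gh^+-Gh^-$ gives $\|h\|_C\le\|h\|$. Thus $H$ is an L-space. By (2.9), we obtain (I) with $L=H$ and $\Phi(p,q)=pq$.

**B) There is a nonzero quadrille.** By Lemma 4.2 we may suppose that $a,b,c,d$ lie in $K=\{r\in C:s(r)=1\}$. Put $v_1=a-b$ and $v_2=a-c$. For $r\in C$ define
$$
T_ir=(2rv_i)^+,\qquad\rho_ir=GT_ir\in C.
$$

These maps are positively homogeneous and additive. To see this, apply Lemma 3.4 to $a,b,c,d$ and the vectors in question. Since $v_i^2=0$, one factor, say $\lambda$, vanishes at $v_i$. Then $(T_ir)(\omega)=\lambda(r)\mu(v_i)^+$.

Let $r\in K$. By (2.9),
$$
v_i=G(2rv_i)=\rho_ir-G\bigl((2rv_i)^-\bigr), \tag{4.2}
$$
so $s(T_ir)\ge1$ by Lemma 4.3. On the other hand, $ra,rb,rc$ are positive and $ra\le rb+rc$. This implies $(ra-rb)^++(ra-rc)^+\le ra$. Comparing weights, we find
$$
s(T_ir)=1,\qquad T_1r+T_2r=2ra,\qquad\rho_1r+\rho_2r=r+a. \tag{4.3}
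$$

The sets $K_i=\{r\in K:r-v_i\in K\}$ are closed and convex, with $a,c\in K_1$ and $a,b\in K_2$. By (4.2), $\rho_iK\subset K_i$. For $r\in K_i$, Lemma 4.3 shows that $r$ and $r-v_i$ are separated. Since $2rv_i=r^2-(r-v_i)^2$, we get
$$
T_ir=r^2,\qquad\rho_ir=r\qquad(r\in K_i). \tag{4.4}
$$
In particular, squaring is affine on $K_i$, and so $2ar=a^2+r^2$ there.

By (4.3), every $r\in K$ has the form $r_1+r_2-a$ with $r_i\in K_i$. Conversely, let $r$ have this form. Then
$$
r^2=2r_1r_2-a^2, \tag{4.5}
$$
which is nonnegative where $a^2(\omega)=0$. Where $a^2(\omega)>0$, take nonnegative factors for $a,b,c,d,r_1,r_2$ satisfying (4.1). On the convex hull of $a,c,r_1$, the product $\lambda\mu$ is affine and $\lambda$ is not constant. Hence $\mu(r_1)=\mu(a)$. Similarly $\lambda(r_2)=\lambda(a)$, and therefore $r^2(\omega)=\lambda(r_1)\mu(r_2)\ge0$. By (3.2), $r\in K$.

Next, $T_1r_2=2ar_2-r_2^2=a^2=T_1a$, and likewise $T_2r_1=T_2a$. Thus
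$$
T_i(r_1+r_2-a)=r_i^2. \tag{4.6}
$$

Let $C_i$ be the closed cone over $K_i$. If two of its vectors have a nonzero common part in $C$, then applying $\rho_i$ gives one in $C_i$. So the proof of Lemma 3.3 b) works inside $C_i$. Every element of $L_i=T_iC_i-T_iC_i$ is therefore $T_ip-T_iq$ with separated $p,q\in C_i$. By (4.4), these two terms are disjoint in $A$.

Hence $L_i$ is a sublattice of $A$ with positive cone $T_iC_i$. This cone is closed, because $T_i$ is continuous and $GT_i$ is the identity on $C_i$. So $L_i$ is an L-space. Its states are the $r^2$ with $r\in K_i$, and $\dim L_i\ge2$.

Extend $G_i=T_iG$ linearly from $A_+$ to $A$, and put
$$
\Phi(f_1,f_2)=2f_1f_2-s(f_1)s(f_2)a^2\qquad(f_i\in L_i).
$$
By (2.9) and (4.5), $\Phi(r_1^2,r_2^2)=(r_1+r_2-a)^2$. Together with (4.6) and $Vx=(Gx)^2$, this gives all the requirements of (II). $\square$

**Theorem 4.4.** *Let $X$ be as in Theorem 1.1. A normal regular algebra* (1.1) *has table* a) *or* b).

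**Proof.** Let $\hat G$ be $G$ in case (I) and $(G_1,G_2)$ in case (II). By internal irreducibility, $z\mapsto\hat G\delta_z$ is injective. We need the following observation.

$(*)$ *Let $\nu$ be a state and $F$ a finite-dimensional space. If $\hat Gx\in F$ whenever $0\le x\le\nu$, then $\hat G\delta_z\in F$ for $\nu$-almost all $z$.*

Indeed, $ex$ is a linear function of $\hat Gx$, and conversely $\hat Gx=2\hat G(ex)-s(ex)\hat Ge$. So the measures $ex$, $0\le x\le\nu$, span a space with a finite basis $\phi_j$. Write
$$
\int_Se\delta_z\,\nu(dz)=\sum_j\alpha_j(S)\phi_j .
$$
The $\alpha_j$ are signed measures with densities $g_j$ relative to $\nu$. Comparison on a countable generating algebra gives $e\delta_z=\sum g_j(z)\phi_j$ almost everywhere. This proves $(*)$.

Call a state *pure* if it generates a one-dimensional band.

Consider case (I). Each $z$ is charged by some $\Phi(p,p)$. Split $L$ into three bands $J_1,J_2,J_3$, and split $p$ accordingly. Some $\Phi(p_i,p_k)$ charges $z$, and applying $G$ gives $G\delta_z\in J_i+J_k$. As the splitting was arbitrary, $\dim[G\delta_z]\le2$. Thus $G\delta_z$ is a convex combination of at most two pure states.

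For pure $\gamma,\gamma'$, statement $(*)$ shows that $\Phi(\gamma,\gamma')$ is carried by types whose images lie on the segment joining $\gamma$ to $\gamma'$. Taking $\gamma'=\gamma$, we obtain a unique type $i$ with $G\delta_i=\gamma$, and $\delta_i^2=\delta_i$. These types form $\Gamma$.

Now let $G\delta_z=c\gamma+(1-c)\gamma'$ with $\gamma\ne\gamma'$ and $0<c<1$. Write $Gx=\alpha\gamma+\alpha'\gamma'+p$ with $p$ disjoint from $\gamma,\gamma'$. In the expansion of $\Phi(Gx,Gx)$, only the term $2\alpha\alpha'\Phi(\gamma,\gamma')$ can charge $z$. So $x'_z$ is a nonzero multiple of $\alpha\alpha'$. By external irreducibility, the pair $\{\gamma,\gamma'\}$ has at most one such $z$. The relation $G\Phi(\gamma,\gamma')=\frac12(\gamma+\gamma')$ now gives table a).

In case (II), splitting $L_i$ into two bands shows in the same way that $G_i\delta_z$ is pure. For pure $\gamma_1,\gamma_2$, statement $(*)$ shows that $\Phi(\gamma_1,\gamma_2)$ is carried by types with $\hat G\delta_z=(\gamma_1,\gamma_2)$. There is exactly one such type, and table b) follows. $\square$

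## 5. Proof of the Main Theorem

Let $A$ again be any stochastic Bernstein algebra. By Corollary 3.5, the obstruction to regularity lies in $U_*$. Put
$$
I_0=[U_*],\qquad I_1=[E]\cap I_0^\perp,\qquad\mathcal N_0=\mathcal N\cap I_0,
$$
and let $P_0$ be the projection onto $I_0$. Since $U_*\subset\mathcal N\subset[E]$, we have $[E]=I_0\oplus I_1$.

Corollary 3.5 also gives $P_0(U^2)=0$. So $P_0=P_0G$ on $\mathcal N$, and by (2.9),
$$
P_0(xy)=\tfrac12\bigl(s(y)P_0x+s(x)P_0y\bigr)\qquad(x,y\in\mathcal N). \tag{5.1}
$$
In particular, $P_0$ maps $C$ to positive vectors, and separated pairs to disjoint pairs.

**Lemma 5.1.** *The space $\mathcal N_0$ is a closed sublattice and equals $P_0\mathcal N$. All its states are equilibria.*

**Proof.** Let $0\le a\in\mathcal N_0$. By (5.1), $P_0(a^2)=s(a)a$, and this vector has the same weight as $a^2$. Hence $a^2=s(a)a$.

Let $x\in\mathcal N_+$, and let $r$ be the common part of $Ga$ and $Gx$ given by Lemma 3.3 b). The vectors $a-P_0r$ and $P_0x-P_0r$ are positive and disjoint, so $a\wedge P_0x=P_0r$. Since $0\le r^2\le a^2\in I_0$, we have $s(r)P_0r=P_0(r^2)=r^2\in\mathcal N$. Therefore
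$$
a\wedge P_0x\in\mathcal N_0. \tag{5.2}
$$

Now let $0\ne u\in U_*$. Write $u=p-q$ with $p,q$ separated and of weight $\alpha>0$. Then $p^2-q^2=(p+q)u=\alpha u$, so $|u|=(p^2+q^2)/\alpha\in\mathcal N_0$. Thus the positive cone of $\mathcal N_0$ generates the band $I_0$.

Passing to the limit over $a$ in (5.2), we get $P_0x\in\mathcal N_0$. Since $H=C-C$, it follows that $P_0\mathcal N=P_0H=\mathcal N_0$, and that this space is spanned by its positive vectors. By (5.2), these are closed under $\wedge$. $\square$

**Lemma 5.2.** *Let $J$ be a band of $\mathcal N_0$, and let $P$ be the projection of $A$ onto $[J]$. Then $P\mathcal N\subset J$, and $[E]\cap[J]^\perp$ is a subalgebra.*

**Proof.** We have $P=PP_0$, and on $\mathcal N_0$ the map $P$ is the band projection onto $J$. So $P\mathcal N\subset J$. The cone $\{x\in\mathcal N_+:Px=0\}$ therefore contains $f-Pf$ for every $f\in E$, and it generates the band $[E]\cap[J]^\perp$. By (5.1), it is closed under multiplication. $\square$

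**Lemma 5.3.** *The space $\mathcal T=\mathcal N_0\oplus I_1$ is a closed sublattice containing $\mathcal N$, and it is a regular subalgebra.*

**Proof.** The first assertion follows from Lemma 5.1. Since $\mathcal T$ contains $A^2$, it is a subalgebra. If $I_1=0$, then $\mathcal T=\mathcal N$ and Theorem 3.1 applies.

Otherwise $I_1$ is a nonzero subalgebra, by Lemma 5.2 with $J=\mathcal N_0$. By (2.6), our decomposition does not depend on $e$, so we may choose $e\in I_1\cap E$. Put $D=\pi R$. By Corollary 3.5, all values of $D$ lie in $U_*\subset\mathcal N_0\cap\ker s$.

For $x,y\in\mathcal N_0$ we have $D(x,y)=0$ by Theorem 3.1. For $x,y\in I_1$ we have $D(x,y)\in I_1\cap\mathcal N_0=\{0\}$.

It remains to fix $y\in I_1$ and consider the operator $x\mapsto D(x,y)$ on $\mathcal N_0$. If $x$ is disjoint from a band $J$ of $\mathcal N_0$, then $e,x,y$ lie in the subalgebra $[E]\cap[J]^\perp$. Hence $D(x,y)$ is disjoint from $J$ too. The operator thus preserves all bands of $\mathcal N_0$ and commutes with their projections $P$. It follows that
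$$
s\bigl(PD(x,y)\bigr)=s\bigl(D(Px,y)\bigr)=0 .
$$
Taking the bands of the positive and negative parts of $D(x,y)$, we get $D(x,y)=0$. By Lemma 2.1, $\mathcal T$ is regular. $\square$

Since $A^2\subset\mathcal S\subset\mathcal T$, the L-space $\mathcal S$ is a regular stochastic algebra. By Theorem 4.1, its evolution operator has form (I) or (II). The Main Theorem is proved. $\square$

**Proof of Theorem 1.1.** It suffices to show that every $\delta_z$ belongs to $\mathcal T$. Then (2.7) holds for point masses, hence for all measures by integration, and Theorem 4.4 supplies the tables.

By nondegeneracy, all point masses lie in $[E]$. So $\delta_z$ lies in $I_1$ or in $I_0$, and only the second case needs proof. In that case $x\mapsto x(\{z\})$ is a nonzero lattice homomorphism on $\mathcal N_0$. Its kernel is a band of codimension 1. The complementary band is $\mathbb Ra$, where $a$ is a state charging $z$, and $a\in E$ by Lemma 5.1.

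By Lemma 5.2, the projection onto $[a]$ maps $\mathcal N$ into $\mathbb Ra$. This has two consequences.

First, $z$ is the only point charged by $a$. A second such point would give a coordinate function proportional to $x'_z$.

Second, the product of any two states of the subalgebra $[a]$ equals $a$. Apply this to normalized restrictions of $a$ and use a countable generating algebra. We obtain $\delta_\xi\delta_\eta=a$ for $a\otimes a$-almost all $(\xi,\eta)$.

If $a\ne\delta_z$, we can choose such a pair with $\xi\ne z$ and $\eta\ne z$. Then $\delta_\xi$ and $\delta_\eta$ lie in the subalgebra $[E]\cap[a]^\perp$, while their product is $a$. This is impossible. Hence $\delta_z=a\in\mathcal T$. $\square$
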